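\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ip}[1]{\langle#1\rangle}

\title{The Minimax Rate of Shuffling-Type Subgradient Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax convergence rate of shuffling-type subgradient methods for the average of $n$ Lipschitz convex functions, up to an absolute constant, for every number of epochs $T$.
With a suitable learning rate schedule, the last iterate of randomized reshuffling attains the optimal rate $\Ocal(1/\sqrt{nT})$ of independent sampling once $T\geq 2\lceil\log_2\log_2 n\rceil$.
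The best previous rate was $\Ocal(n^{-1/4}T^{-1/2})$, and it was open whether reshuffling could match independent sampling.
For fewer epochs we identify the exact loss: the rates after one, two and three epochs are $n^{-1/4}$, $n^{-3/8}$ and $n^{-7/16}$.
The matching lower bound holds on a single problem for all schedules and all sequences of permutations, so randomized reshuffling is minimax optimal among shuffling strategies.
The same analysis gives the optimal rate $\Ocal(1/(nT))$ for strongly convex problems after $\Ocal(\log\log n)$ epochs, and removes a factor $n$ from the leading term of the complexity for weakly convex problems.
Finally, we prove that reusing one permutation is slower by a polynomial factor in $n$ under every schedule.
\end{abstract}

%==========================================================
\section{Introduction}\label{sec:intro}
We consider the finite-sum problem
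\begin{equation}\label{P}
F_*:=\inf_{w\in X}\Big\{F(w):=\frac1n\sum_{j=1}^n f(w;j)\Big\},\tag{P}
\end{equation}
where $X\subseteq\R^d$ is nonempty, closed and convex, and the components $f(\cdot;j)$, $j\in[n]:=\{1,\dots,n\}$, are Lipschitz but need not be differentiable.
Support vector machines, robust regression and Lagrangian duals of separable programs have this form.

The standard stochastic subgradient method (SGD) draws an independent index at every step.
If the components are convex and $G$-Lipschitz and the initial point is within distance $D$ of a solution, its error after $K=nT$ steps is $\Ocal(GD/\sqrt{nT})$.
This order is optimal for subgradient methods, even when all components coincide \citep{nemirovski1983,bubeck2015}.
Implementations, however, usually make $T$ passes, or epochs, over the data, each in the order of a permutation.
Our subject is the best rate that such methods can achieve.

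\paragraph{Motivation.}
Three gaps in the current theory lead to this work.

$\bullet$ First, the good guarantees for shuffling depend on smoothness.
\citet{nguyen2021} analyzed a generic shuffling-type scheme for smooth strongly convex and nonconvex problems, with better rates under randomized reshuffling.
For smooth convex problems, \citet{liu2026} recently proved that the worst-case rate of reshuffling is never worse than that of SGD.
These bounds become vacuous as the smoothness constant grows.

$\bullet$ Second, the nonsmooth rates remain far from SGD.
\citet{nedic2001} obtained $\Ocal(GD/\sqrt T)$ for a cyclic order, which is $\sqrt n$ times the SGD rate.
For randomized reshuffling, the best known rate is $\Ocal(GD\,n^{-1/4}T^{-1/2})$ \citep{koren2022,liu2025}.
\citet{liu2025} leave open whether reshuffling can reach the SGD rates, and lean towards a negative answer in the convex case.

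$\bullet$ Third, the known lower bound for nonsmooth shuffling \citep{koren2022} concerns a constant learning rate and uniformly random permutations.
It does not say what a better schedule or a better order can achieve, and it does not distinguish reshuffling from shuffling once.

\paragraph{Contribution.}
Let $n\geq4$ and $\ell:=\lceil\log_2\log_2n\rceil$, and write $a_+:=\max\{a,0\}$.
As in \citet{nguyen2021}, the learning rate is constant within each epoch.
\begin{itemize}
\item[(a)] We prove that the last iterate of randomized reshuffling, with an explicit schedule, has expected error of order at most
\begin{equation}\label{eq:rate}
\frac{GD}{\sqrt n}\cdot\frac{n^{1/2^{T+1}}}{\sqrt{1+(T-\ell)_+}}
\end{equation}
on convex problems (Corollary~\ref{cor:opt}).
For $T\geq2\ell$ the error is at most $20GD/\sqrt{nT}$.
Ten epochs satisfy this condition for every $n\leq2^{32}$.

\item[(b)] We prove that \eqref{eq:rate} is optimal for all $n$ and $T$ (Theorem~\ref{thm:lower}).
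The lower bound holds for every sequence of permutations, every schedule and every weighted average of the epochs, even if these are chosen with full knowledge of the problem.
A delay of order $\log\log n$ epochs persists if the learning rate may change at every step.

\item[(c)] For strongly convex problems we obtain the optimal last-iterate rate $\Ocal(1/(nT))$ when $T\geq6\ell+3$ (Theorem~\ref{thm:sc}).
For weakly convex problems we obtain the rate $\Ocal(1/T+1/\sqrt{nT})$ for the squared gradient of the Moreau envelope (Theorem~\ref{thm:wc}).

\item[(d)] We prove that, under every schedule, single shuffling has worst-case error $\Omega(n^{-1/4}T^{-1/2})$ and the cyclic method has worst-case error $\Omega(T^{-1/2})$ (Theorem~\ref{thm:fixed}).
For constant learning rates, we close the gaps left by \citet{koren2022} for both reshuffling and single shuffling.
\end{itemize}

\paragraph{Comparison.}
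Table~\ref{tab} lists the dependence on $n$ and $T$.
In the convex case, the number of subgradients that reshuffling needs for a small accuracy $\varepsilon$ falls from $\Ocal(\sqrt n\,\varepsilon^{-2})$ to $\Theta(\varepsilon^{-2}+n\log\log n)$.
There is no conflict with the lower bound of \citet{koren2022}.
Their construction exploits a fluctuation created within an epoch, and our schedule removes this fluctuation during the last $\ell$ or so epochs.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\hline
Setting & Previous bound & This paper\\
\hline
Reshuffling, convex, $T\geq2\ell$ & $\Ocal(n^{-1/4}T^{-1/2})$ & $\Ocal((nT)^{-1/2})$, tight\\
Reshuffling, convex, $T\leq\ell$ & $\Ocal(n^{-1/4}T^{-1/2})$ & $\Ocal(n^{-1/2+1/2^{T+1}})$, tight\\
Reshuffling, constant rate, average & $\Ocal(n^{-1/4}T^{-1/2})$ & $\Ocal(n^{-1/4}T^{-3/4}+(nT)^{-1/2})$, tight\\
Reshuffling, strongly convex, $T\geq6\ell+3$ & $\tilde\Ocal(n^{-1/2}T^{-1})$ & $\Ocal((nT)^{-1})$, tight\\
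Reshuffling, weakly convex & $\Ocal(T^{-1/2})$ & $\Ocal(T^{-1}+(nT)^{-1/2})$\\
Single shuffling, constant rate & $\Omega(n^{-1/4}T^{-3/4}+(nT)^{-1/2})$ & $\Omega(\min\{(nT)^{-1/4},T^{-1/2}\})$, tight\\
\hline
\end{tabular}
\caption{The previous convex bounds are from \citet{koren2022}. The strongly convex bound is from \citet{liu2025}, who place the strong convexity in a proximal term. The weakly convex bound is that of \citet{li2019} for incremental methods.}\label{tab}
\end{table}

\paragraph{Related work.}
For smooth problems, see also \citet{gurbuzbalaban2021}, \citet{nagaraj2019}, \citet{mishchenko2020} and \citet{chen2026}.
In that setting, carefully selected permutations can improve on random ones \citep{lu2022}.
For nonsmooth problems, \citet{shamir2016} obtained the SGD rate for generalized linear losses by uniform convergence, which is unavailable for general convex losses in high dimension.
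\citet{liu2024} proved last-iterate bounds of order $T^{-1/2}$ for arbitrary orders.

Our main step is to evaluate the objective at the conditional mean of each iterate, and to use the same inequality to control the variance around that mean.
A related observation, that gradient descent on a random sample stays near a deterministic trajectory, appears in \citet{amir2022}.
Our last-iterate argument is a variant of the moving comparator technique of \citet{zamani2023}, and the weakly convex analysis uses the potential of \citet{davis2019}.
The lower bounds build on the maximum function of \citet{nemirovski1983} and its use by \citet{bassily2020}.
They also use two ideas of \citet{koren2022}: recording the history in the iterate, and moving in directions penalized only by components already visited.

\paragraph{Paper outline.}
Section~\ref{sec:alg} presents the algorithm, the assumptions and the main lemmas.
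Sections~\ref{sec:cvx} and~\ref{sec:ncvx} give the convex and nonconvex guarantees, and Section~\ref{sec:lower} gives the lower bounds.
The proofs are in the appendices.

%==========================================================
\section{The Shuffling-Type Subgradient Algorithm and Technical Lemmas}\label{sec:alg}

\subsection{The generic shuffling-type subgradient algorithm}
Algorithm~\ref{alg} is the projected subgradient form of the generic scheme in \citet{nguyen2021}.
Here $\Pi_X$ is the Euclidean projection and $g(w;j)$ is a subgradient of $f(\cdot;j)$ at $w$.

\begin{algorithm}[ht]
\caption{(Shuffling-Type Subgradient Algorithm for \eqref{P})}\label{alg}
\begin{algorithmic}[1]
\STATE \textbf{Input:} $\tilde w_0\in X$ and learning rates $\eta_1,\dots,\eta_T>0$.
\FOR{$t=1,\dots,T$}
\STATE Select a permutation $\pi^{(t)}$ of $[n]$ and let $w_0^{(t)}:=\tilde w_{t-1}$;
\FOR{$i=1,\dots,n$}
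\STATE $w_i^{(t)}:=\Pi_X\big(w_{i-1}^{(t)}-\frac{\eta_t}{n}\,g(w_{i-1}^{(t)};\pi^{(t)}(i))\big)$;
\ENDFOR
\STATE $\tilde w_t:=w_n^{(t)}$;
\ENDFOR
\end{algorithmic}
\end{algorithm}

In \emph{randomized reshuffling} the permutations are independent and uniform.
In \emph{single shuffling} one uniform permutation is used in every epoch.
In the \emph{cyclic method} one prescribed permutation is used in every epoch.
We write $\bar w_t:=\frac1n\sum_{i=0}^{n-1}w_i^{(t)}$ for the average over epoch $t$.
In all upper bounds the learning rates are deterministic.

\subsection{Model assumptions}
We assume $n\geq4$ throughout.

\begin{ass}\label{ass:basic}
We have $F_*>-\infty$. There are constants $\rho\geq0$ and $G_1,\dots,G_n,G>0$ with $\frac1n\sum_jG_j^2\leq G^2$ such that, for all $u,w\in X$ and $j\in[n]$,
\begin{equation}\label{eq:subgrad}
\norm{g(w;j)}\leq G_j\quad\text{and}\quad f(u;j)\geq f(w;j)+\ip{g(w;j),u-w}-\tfrac\rho2\norm{u-w}^2.
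\end{equation}
\end{ass}

\begin{ass}\label{ass:cvx}
Assumption~\ref{ass:basic} holds with $\rho=0$, and \eqref{P} has a solution $w_*$ with $\norm{\tilde w_0-w_*}\leq D$, where $D>0$.
\end{ass}

Under Assumption~\ref{ass:basic}, $F+\frac\rho2\norm{\cdot}^2$ is continuous and convex on $X$.
Under Assumption~\ref{ass:cvx}, $F$ is convex and $G$-Lipschitz on $X$.
The set $X$ may be unbounded.

\subsection{Technical lemmas for convergence analysis}
The lemmas below are proved in Appendix~\ref{app:lemmas}.
Fix an epoch $t$ of randomized reshuffling, and condition on $\pi^{(1)},\dots,\pi^{(t-1)}$.
Let $\E_t$ be the conditional expectation.
We call a quantity \emph{predictable} if it depends only on these earlier permutations.
Define
\[
m_i:=\E_t[w_i^{(t)}]\in X,\qquad V_i:=\E_t\norm{w_i^{(t)}-m_i}^2,\qquad B_t:=\frac{25G^2\eta_t^2}{n}.
\]

\begin{lem}\label{lem:mean}
Suppose that Assumption~\ref{ass:basic} holds and $\rho\eta_t\leq\frac1{16}$.
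There are predictable numbers $0=E_0\leq E_1\leq\dots\leq E_n\leq B_t$ with $V_i\leq E_i$ such that, for $0\leq i<n$ and every predictable $u\in X$,
\begin{equation}\label{eq:key}
\E_t\norm{w_{i+1}^{(t)}-u}^2\leq\E_t\norm{w_i^{(t)}-u}^2-\frac{2\eta_t}{n}\Big[F(m_i)-F(u)-\frac\rho2\norm{m_i-u}^2\Big]+E_{i+1}-E_i.
\end{equation}
\end{lem}

This is the basic inequality of SGD, with the same total error up to a constant, except that $F$ is evaluated at the mean iterate.
In the convex case it shows that an epoch behaves like an inexact proximal step.

\begin{lem}\label{lem:epoch}
Under Assumption~\ref{ass:cvx}, there is a predictable $p_t\in X$ such that, for every predictable $u\in X$,
\begin{align}
\E_t\norm{\tilde w_t-u}^2&\leq\norm{\tilde w_{t-1}-u}^2-2\eta_t[F(p_t)-F(u)]+B_t,\label{eq:epoch1}\\
\E_t\norm{\tilde w_t-p_t}^2&\leq B_t.\label{eq:epoch2}
\end{align}
\end{lem}

Both our schedule and our main lower bound are governed by the positive decreasing sequence defined by
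\begin{equation}\label{eq:q}
q_1:=\frac{\sqrt n}{4},\qquad q_{k+1}+q_{k+1}^2=q_k\quad(k\geq1).
\end{equation}

\begin{lem}\label{lem:q}
Let $\psi_T:=n^{1/2^T}/(1+(T-\ell)_+)$. Then $\psi_T/8\leq q_T\leq2\psi_T$ for all $T\geq1$.
Moreover, $q_T\geq1/4$ for $T\leq\ell$, and $q_T\leq4/T$ for $T\geq2\ell$.
\end{lem}

Thus $GD\sqrt{q_T/n}$ has the order displayed in \eqref{eq:rate}.

%==========================================================
\section{Convergence Analysis for Convex Case}\label{sec:cvx}
The results of this section are proved in Appendix~\ref{app:cvx}.
We begin with a last-iterate bound for an arbitrary schedule.

\begin{thm}\label{thm:last}
Suppose that Assumption~\ref{ass:cvx} holds, and let $\Lambda_t:=\sum_{r=t}^T\eta_r$.
Algorithm~\ref{alg} with randomized reshuffling satisfies
\begin{equation}\label{eq:last}
\E[F(\tilde w_T)]-F(w_*)\leq\frac{\norm{\tilde w_0-w_*}^2}{2\Lambda_1}+\frac{25G^2}{2n}\Big[\sum_{t=1}^{T-1}\frac{\eta_t^2}{\Lambda_{t+1}}+\sqrt n\,\eta_T\Big].
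\end{equation}
\end{thm}

The extra factor $\sqrt n$ multiplies only the final learning rate.
The sum in \eqref{eq:last} limits how quickly the learning rate can be reduced, and balancing the two effects gives the following schedule.

\begin{cor}\label{cor:opt}
In Theorem~\ref{thm:last}, choose $\eta_t:=\Lambda_t-\Lambda_{t+1}$ for $t<T$ and $\eta_T:=\Lambda_T$, where
\begin{equation}\label{eq:schedule}
\Lambda_1:=\frac{D}{10G}\sqrt{\frac{n}{q_T}},\qquad\Lambda_{t+1}:=\frac{\Lambda_t}{1+2q_{T+1-t}}\quad(1\leq t<T).
\end{equation}
Then $\E[F(\tilde w_T)]-F_*\leq10GD\sqrt{q_T/n}$. In particular,
\[
\E[F(\tilde w_T)]-F_*\leq\frac{20GD}{\sqrt{nT}}\qquad\text{for all }T\geq2\ell.
\]
\end{cor}

The schedule decays roughly linearly until about $\ell$ epochs remain, and then doubly exponentially.
The next result describes what a constant learning rate achieves.

\begin{thm}\label{thm:avg}
Suppose that Assumption~\ref{ass:cvx} holds and $\eta_t=\eta$ for all $t$.
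Under randomized reshuffling, the average $\hat w_T:=\frac1T\sum_{t=1}^T\bar w_t$ satisfies
\[
\E[F(\hat w_T)]-F_*\leq\frac{D^2}{2\eta T}+\frac{25G^2\eta}{2n}+\frac{5G^2\eta}{\sqrt{nT}}.
\]
With the best $\eta$, the right-hand side is $\Ocal\big(GD[(nT)^{-1/2}+n^{-1/4}T^{-3/4}]\big)$.
\end{thm}

\begin{rem}
For $G$ and $D$ of order one and step length $\gamma=\eta/n$, the lower bound of \citet{koren2022} for the uniform average is $\Omega(\min\{1,\frac1{\gamma nT}+\gamma+\gamma\sqrt{n/T}\})$.
Theorem~\ref{thm:avg} matches its three terms.
Hence uniform averaging with a constant learning rate reaches the SGD rate after $\Theta(n)$ epochs, whereas \eqref{eq:schedule} needs only $\Ocal(\log\log n)$ epochs.
\end{rem}

We now turn to strongly convex problems.
Only the following growth condition is used.

\begin{thm}\label{thm:sc}
Suppose that Assumption~\ref{ass:cvx} holds and that $F(w)-F_*\geq\frac\mu2\norm{w-w_*}^2$ on $X$ for some $\mu>0$.
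Under randomized reshuffling, every epoch with $\mu\eta_t\leq n$ satisfies
\begin{equation}\label{eq:sc}
\E_t\norm{\tilde w_t-w_*}^2\leq e^{-\mu\eta_t}\norm{\tilde w_{t-1}-w_*}^2+\frac{25G^2\eta_t^2}{n}.
\end{equation}
Let $T\geq6\ell+3$ and $J:=\lfloor T/3\rfloor$.
Use the learning rate $\ln(n)/\mu$ for one epoch, then $1/\mu$ for $2\ell$ epochs, and then $2/(\mu k)$ for $k=1,\dots,J$.
In the remaining epochs use \eqref{eq:schedule}, with $T$ replaced by their number and $D$ replaced by $20G/(\mu\sqrt{nJ})$. Then
\[
\E[F(\tilde w_T)]-F_*\leq\frac{1600\,G^2}{\mu nT}.
\]
\end{thm}

The order $G^2/(\mu nT)$ is optimal for $nT$ subgradient steps, even with identical components \citep[Theorem~3.13]{bubeck2015}.

%==========================================================
\section{Convergence Analysis for Nonconvex Case}\label{sec:ncvx}
Let $\rho>0$.
Following \citet{davis2019}, we measure stationarity by the gradient of the Moreau envelope
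\[
\varphi(w):=\min_{u\in X}\big\{F(u)+\rho\norm{w-u}^2\big\}.
\]
The next theorem is proved in Appendix~\ref{app:ncvx}.

\begin{thm}\label{thm:wc}
Suppose that Assumption~\ref{ass:basic} holds with $\rho>0$, and let $\Delta>0$ be an upper bound on $F(\tilde w_0)-F_*$.
Randomized reshuffling with $\eta_t=\eta\leq\frac1{16\rho}$ satisfies
\[
\frac1{nT}\sum_{t=1}^T\sum_{i=0}^{n-1}\E\norm{\nabla\varphi(w_i^{(t)})}^2\leq\frac{4\Delta}{\eta T}+\frac{113\rho G^2\eta}{n}.
\]
For $\eta:=\min\big\{\frac1{16\rho},\frac1{5G}\sqrt{\frac{n\Delta}{\rho T}}\big\}$, the right-hand side is at most $\frac{64\rho\Delta}{T}+43G\sqrt{\frac{\rho\Delta}{nT}}$.
\end{thm}

Thus a uniformly chosen iterate satisfies $\E\norm{\nabla\varphi}^2\leq\varepsilon^2$ after $\Ocal(n+n\rho\Delta\varepsilon^{-2}+\rho\Delta G^2\varepsilon^{-4})$ subgradient evaluations.
The last term is the SGD complexity of \citet{davis2019}.
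The corresponding term for the incremental methods of \citet{li2019} is $n$ times larger.

%==========================================================
\section{Lower Bounds}\label{sec:lower}
In this section an \emph{instance} consists of $X$, $\tilde w_0$, convex $G$-Lipschitz components on $\R^d$ and a fixed selection $g(w;j)\in\partial f(w;j)$, satisfying Assumption~\ref{ass:cvx}.
The dimension is unrestricted.
The method may return any point of
\[
\Hcal_T:=\operatorname{conv}\{\tilde w_0,\dots,\tilde w_T,\bar w_1,\dots,\bar w_T\}.
\]
This set contains the last iterate and all uniform, weighted and suffix averages over whole epochs.
The proofs are in Appendix~\ref{app:lower}.

\subsection{Arbitrary shuffling strategies}

\begin{thm}\label{thm:lower}
Let $n\geq4$, $T\geq1$ and $G,D>0$.
\begin{itemize}
\item[$\mathrm{(a)}$] There is an instance on which every run of Algorithm~\ref{alg}, with any permutations and any learning rates, satisfies
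\[
\min_{w\in\Hcal_T}F(w)-F_*\geq\frac{GD}{21}\sqrt{\frac{q_T}{n}}.
\]
\item[$\mathrm{(b)}$] Suppose that $\kappa:=n^{3^{1-T}/4}\geq5$, and allow each of the $nT$ steps to have its own positive length.
There is an instance on which, in every run, every point $w$ in the convex hull of all iterates satisfies $F(w)-F_*\geq\frac{GD}{10}\sqrt{\kappa/n}$.
\end{itemize}
\end{thm}

Since these bounds hold for every run, they also cover adaptive and randomized choices.
Combining part (a), Corollary~\ref{cor:opt} and Lemma~\ref{lem:q} gives our main conclusion.

\begin{cor}\label{cor:minimax}
Over all rules for choosing the permutations, the learning rates and an output in $\Hcal_T$, the best worst-case expected error of Algorithm~\ref{alg} lies between $\frac1{21}GD\sqrt{q_T/n}$ and $10GD\sqrt{q_T/n}$.
It therefore has order \eqref{eq:rate}.
For $\varepsilon<GD/(42\sqrt n)$, the number of subgradient evaluations necessary and sufficient for expected error $\varepsilon$ is
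\[
\Theta\Big(\frac{G^2D^2}{\varepsilon^2}+n\log\log n\Big).
\]
\end{cor}

\subsection{Strategies that reuse one permutation}

\begin{thm}\label{thm:fixed}
There is an absolute constant $c>0$ such that the following holds for all $n\geq4$, $T\geq1$ and $G,D>0$.
Consider runs with $\pi^{(1)}=\dots=\pi^{(T)}=\pi$, and let $\mathcal E:=\min_{w\in\Hcal_T}F(w)-F_*$.
\begin{itemize}
\item[$\mathrm{(a)}$] For every $\pi$, there is an instance with $\mathcal E\geq cGD\,T^{-1/2}$ for all learning rates.
\item[$\mathrm{(b)}$] There is an instance with $\mathcal E\geq cGD\,n^{-1/4}T^{-1/2}$ for all $\pi$ and all learning rates.
\item[$\mathrm{(c)}$] There is an instance with $\mathcal E\geq cGD\min\{(nT)^{-1/4},T^{-1/2}\}$ for all $\pi$ and all constant learning rates.
\end{itemize}
\end{thm}

Part (a) shows that no schedule improves the rate of \citet{nedic2001} for the cyclic method.
By part (b), the worst-case error of single shuffling exceeds that of reshuffling by a factor $\Omega(n^{1/4})$ for all $T\geq2\ell$.
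Part (c) matches the upper bound $\Ocal((nT)^{-1/4})$ of \citet{koren2022} for $T\leq n$, and the cyclic upper bound for $T\geq n$.

%==========================================================
\section{Conclusions}
On Lipschitz convex finite sums, randomized reshuffling matches independent sampling after $\Theta(\log\log n)$ epochs, and no choice of permutations improves its worst-case rate by more than a constant.
Fresh permutations are essential, since reusing one loses a polynomial factor in $n$.

Several questions remain open.
For single shuffling with varying learning rates, there is a gap between Theorem~\ref{thm:fixed}(b) and the known upper bounds.
We have not determined the strongly convex rate for $T<6\ell+3$, or whether the term $\rho\Delta/T$ in Theorem~\ref{thm:wc} is necessary.
Our hard instances use sign constraints and, except in the cyclic case, have dimension at least exponential in $n$.
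It would be interesting to know the smallest dimension in which the $\log\log n$ delay occurs.

\appendix
%==========================================================
\section{Key Technical Lemmas for Convergence Analysis}\label{app:lemmas}

\subsection{The outline of our convergence analysis}
Within an epoch, the next index is correlated with the current iterate.
We linearize the next component at the mean iterate, which does not depend on the current permutation.
The correlation then reduces to an inner product between the deviation of the iterate and a sample mean of fixed centered vectors.
This bounds the bias in terms of the variance.
Taking the mean iterate as the comparator bounds the variance in terms of the accumulated bias.
Solving the two bounds together gives Lemma~\ref{lem:mean}, on which all our upper bounds rest.

We use one standard fact \citep[Lemma~1]{mishchenko2020}.
If $\xi_1,\dots,\xi_n$ are fixed vectors with sum zero and $\bar\xi$ is the mean of $k$ of them drawn uniformly without replacement, then
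\begin{equation}\label{eq:wor}
\E\norm{\bar\xi}^2=\frac{n-k}{k(n-1)}\cdot\frac1n\sum_{j=1}^n\norm{\xi_j}^2.
\end{equation}

\subsection{Proofs of the lemmas}

\begin{proof}[\textbf{The proof of Lemma~\ref{lem:mean}}]
Drop the superscript $(t)$ and put $\gamma:=\eta_t/n$.
Fix $0\leq i<n$ and let $j:=\pi(i+1)$.
Nonexpansiveness of the projection and \eqref{eq:subgrad} give
\begin{equation}\label{eq:a1}
\norm{w_{i+1}-u}^2\leq(1+\gamma\rho)\norm{w_i-u}^2-2\gamma[f(w_i;j)-f(u;j)]+\gamma^2G_j^2.
\end{equation}
Applying \eqref{eq:subgrad} at $m_i$ gives
\begin{equation}\label{eq:a2}
f(w_i;j)\geq f(m_i;j)+\ip{g(m_i;j),w_i-m_i}-\tfrac\rho2\norm{w_i-m_i}^2.
\end{equation}
The index $j$ is uniform on $[n]$, and $u$ and $m_i$ are predictable.
Hence $\E_tf(u;j)=F(u)$, $\E_tf(m_i;j)=F(m_i)$ and $\E_tG_j^2\leq G^2$.

Let $\xi_k:=g(m_i;k)-\frac1n\sum_{k'}g(m_i;k')$.
These vectors are predictable, sum to zero, and satisfy $\frac1n\sum_k\norm{\xi_k}^2\leq G^2$.
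Given $\pi(1),\dots,\pi(i)$, the iterate $w_i$ is determined and the conditional mean of $\xi_j$ is $\bar\xi:=\frac1{n-i}\sum_{k>i}\xi_{\pi(k)}$.
Using $\E_t[w_i-m_i]=0$, the Cauchy--Schwarz inequality and \eqref{eq:wor}, we obtain
\begin{equation}\label{eq:a3}
\E_t\ip{g(m_i;j),w_i-m_i}=\E_t\ip{\bar\xi,w_i-m_i}\geq-G\sqrt{\frac{V_i}{n-i}}.
\end{equation}
Since $\E_t\norm{w_i-u}^2=\norm{m_i-u}^2+V_i$, combining \eqref{eq:a1}--\eqref{eq:a3} proves \eqref{eq:key} with $E_0:=0$ and
\begin{equation}\label{eq:a4}
E_{i+1}-E_i:=\gamma^2G^2+2\gamma G\sqrt{\frac{V_i}{n-i}}+2\gamma\rho V_i.
\end{equation}

Now take $u=m_i$ in \eqref{eq:key}. The bracket vanishes, so
\[
V_{i+1}\leq\E_t\norm{w_{i+1}-m_i}^2\leq V_i+E_{i+1}-E_i.
\]
As $V_0=0$, we get $V_i\leq E_i\leq E_n$.
Summing \eqref{eq:a4} and using $\sum_{k=1}^nk^{-1/2}\leq2\sqrt n$ yields
\[
E_n\leq n\gamma^2G^2+4\gamma G\sqrt{nE_n}+2\rho\eta_tE_n.
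\]
Write $E_n=x^2n\gamma^2G^2$ with $x\geq0$.
Then $\frac78x^2\leq1+4x$, which forces $x\leq5$. Therefore $E_n\leq B_t$.
\end{proof}

\begin{proof}[\textbf{The proof of Lemma~\ref{lem:epoch}}]
Let $k$ be the first index minimizing $F(m_i)$ over $0\leq i<n$, and put $p_t:=m_k$.
Both $k$ and $p_t$ are predictable.
Summing \eqref{eq:key} with $\rho=0$ gives
\begin{equation}\label{eq:sum}
\E_t\norm{\tilde w_t-u}^2\leq\norm{\tilde w_{t-1}-u}^2-2\eta_t\Big[\frac1n\sum_{i=0}^{n-1}F(m_i)-F(u)\Big]+B_t,
\end{equation}
which implies \eqref{eq:epoch1}.
Next, take $u=p_t$ in \eqref{eq:key} and sum over $k\leq i<n$.
Every bracket is nonnegative, so $\E_t\norm{\tilde w_t-p_t}^2\leq V_k+E_n-E_k\leq B_t$.
\end{proof}

\begin{proof}[\textbf{The proof of Lemma~\ref{lem:q}}]
Let $a_k:=n^{1/2^k}$, so that $a_k=a_{k+1}^2$ and $\sqrt2<a_\ell\leq2$.
Since $q_{k+1}\leq\sqrt{q_k}$, we have $q_k\leq a_k$ for all $k$.
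We also have $q_k\geq a_k/4$ for $k\leq\ell$.
Indeed, this holds for $k=1$, and the induction step follows from $\frac a4+\frac{a^2}{16}\leq\frac{a^2}4$ for $a=a_{k+1}\geq\sqrt2$.
This proves the claims for $T\leq\ell$.

For $k\geq\ell$ we have $q_k\leq2$, hence $q_{k+1}\leq1$, and
\[
\frac1{q_{k+1}}-\frac1{q_k}=\frac1{1+q_{k+1}}\in\Big[\frac12,1\Big].
\]
As $\frac12\leq1/q_\ell\leq4$, it follows that $\frac1{4(1+T-\ell)}\leq q_T\leq\frac2{1+T-\ell}$ for $T\geq\ell$.
Together with $1\leq a_T\leq2$, this proves the remaining claims.
\end{proof}

%==========================================================
\section{Convergence Analysis for Convex Case}\label{app:cvx}

\begin{proof}[\textbf{The proof of Theorem~\ref{thm:last}}]
Define $M_t(w):=\min_{u\in X}\{F(u)+\norm{w-u}^2/(2\Lambda_t)\}$.
Let $u_t$ attain the minimum at $w=\tilde w_{t-1}$; this point is predictable.
For $t<T$, put $\theta:=\Lambda_{t+1}/\Lambda_t$, so that $1-\theta=\eta_t/\Lambda_t$.
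Both $u_t$ and $p_t$ are feasible in the definition of $M_{t+1}$, and hence
\[
M_{t+1}(\tilde w_t)\leq\theta\Big[F(u_t)+\frac{\norm{\tilde w_t-u_t}^2}{2\Lambda_{t+1}}\Big]+(1-\theta)\Big[F(p_t)+\frac{\norm{\tilde w_t-p_t}^2}{2\Lambda_{t+1}}\Big].
\]
Take $\E_t$ and apply \eqref{eq:epoch1} and \eqref{eq:epoch2}.
Since $\theta\eta_t/\Lambda_{t+1}=1-\theta$, the terms containing $F(p_t)$ cancel. We obtain
\begin{equation}\label{eq:b1}
\E_t[M_{t+1}(\tilde w_t)]\leq F(u_t)+\frac{\norm{\tilde w_{t-1}-u_t}^2}{2\Lambda_t}+\frac{B_t}{2\Lambda_{t+1}}=M_t(\tilde w_{t-1})+\frac{B_t}{2\Lambda_{t+1}}.
\end{equation}
In the last epoch, \eqref{eq:epoch1} with $u=u_T$ gives $F(p_T)\leq M_T(\tilde w_{T-1})+B_T/(2\eta_T)$.
By Lipschitz continuity, \eqref{eq:epoch2} and $n\geq4$,
\[
\E_T[F(\tilde w_T)]\leq M_T(\tilde w_{T-1})+\frac{25G^2\eta_T}{2n}+\frac{5G^2\eta_T}{\sqrt n}\leq M_T(\tilde w_{T-1})+\frac{25G^2\eta_T}{2\sqrt n}.
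\]
Iterating \eqref{eq:b1} and using $M_1(\tilde w_0)\leq F(w_*)+\norm{\tilde w_0-w_*}^2/(2\Lambda_1)$ proves \eqref{eq:last}.
\end{proof}

\begin{proof}[\textbf{The proof of Corollary~\ref{cor:opt}}]
Put $b_t:=q_{T+1-t}$. Then
\begin{equation}\label{eq:b}
b_1=q_T,\qquad b_{t+1}=b_t+b_t^2\quad(t<T),\qquad b_T=\sqrt n/4,
\end{equation}
and $\eta_t=2b_t\Lambda_{t+1}$ for $t<T$.
We claim that $R_t:=\sum_{r=t}^{T-1}\eta_r^2/\Lambda_{r+1}+\sqrt n\,\eta_T$ equals $4b_t\Lambda_t$.
This holds for $t=T$, and backward induction gives
\[
R_t=4b_t^2\Lambda_{t+1}+4b_{t+1}\Lambda_{t+1}=4b_t(1+2b_t)\Lambda_{t+1}=4b_t\Lambda_t.
\]
The right-hand side of \eqref{eq:last} is therefore at most $\frac{D^2}{2\Lambda_1}+\frac{50G^2q_T\Lambda_1}{n}=10GD\sqrt{q_T/n}$.
The last claim follows from Lemma~\ref{lem:q}.
\end{proof}

\begin{proof}[\textbf{The proof of Theorem~\ref{thm:avg}}]
Let $\hat m:=\frac1T\sum_t\E_t[\bar w_t]$.
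Sum \eqref{eq:sum} over $t$ with $u=w_*$. By convexity of $F$,
\[
\E[F(\hat m)]-F_*\leq\frac{D^2}{2\eta T}+\frac{25G^2\eta}{2n}.
\]
The vectors $\bar w_t-\E_t[\bar w_t]$ are martingale differences, and $\E_t\norm{\bar w_t-\E_t[\bar w_t]}^2\leq\frac1n\sum_{i<n}V_i\leq B_t$.
Hence $\E\norm{\hat w_T-\hat m}^2\leq25G^2\eta^2/(nT)$.
The result follows because $F$ is $G$-Lipschitz.
\end{proof}

\begin{proof}[\textbf{The proof of Theorem~\ref{thm:sc}}]
Let $r_i:=\E_t\norm{w_i^{(t)}-w_*}^2$.
The growth condition gives $F(m_i)-F_*\geq\frac\mu2(r_i-V_i)\geq\frac\mu2(r_i-E_i)$.
Thus \eqref{eq:key} implies
\[
r_{i+1}-E_{i+1}\leq(1-\mu\eta_t/n)(r_i-E_i),
\]
and \eqref{eq:sc} follows by iteration.

Put $Y_t:=\frac{\mu^2n}{G^2}\E\norm{\tilde w_t-w_*}^2$, so that $Y_t\leq e^{-\mu\eta_t}Y_{t-1}+25(\mu\eta_t)^2$ whenever $\mu\eta_t\leq n$.
The growth and Lipschitz conditions give $Y_0\leq4n$, and so $Y_1\leq4+25\ln^2n$.
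Let $t_0:=2\ell+1$. Since $e^\ell\geq\ln n$,
\[
Y_{t_0}\leq e^{-2\ell}(4+25\ln^2n)+\frac{25}{1-e^{-1}}\leq66.
\]
For $1\leq k\leq J$, the inequality $e^{-2/k}\leq k^2/(k+1)^2$ gives $(k+1)^2Y_{t_0+k}\leq k^2Y_{t_0+k-1}+400$.
Hence $Y_{t_0+J}\leq400/J$, that is,
\[
\E\norm{\tilde w_{t_0+J}-w_*}^2\leq\hat D^2,\qquad\hat D:=\frac{20G}{\mu\sqrt{nJ}}.
\]
Since $J\geq t_0$, at least $J\geq2\ell$ epochs remain.
Apply \eqref{eq:last} conditionally on the first $t_0+J$ epochs.
Its right-hand side is affine in the squared initial distance, so the computation in Corollary~\ref{cor:opt} applies after taking expectations.
The error is at most $20G\hat D/\sqrt{nJ}=400G^2/(\mu nJ)$, and $J\geq T/4$.
\end{proof}

%==========================================================
\section{Convergence Analysis for Nonconvex Case}\label{app:ncvx}

\begin{proof}[\textbf{The proof of Theorem~\ref{thm:wc}}]
Let $P(w)$ be the minimizer defining $\varphi(w)$.
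Let $H$ equal $F+\frac\rho2\norm{\cdot}^2$ on $X$ and $+\infty$ elsewhere; it is closed and convex.
For $u\in X$,
\[
F(u)+\rho\norm{w-u}^2=H(u)+\tfrac\rho2\norm{u-2w}^2-\rho\norm{w}^2.
\]
Hence $P(w)=\operatorname{prox}_{H/\rho}(2w)$ and $\nabla\varphi(w)=2\rho(w-P(w))$.
Since $2\operatorname{prox}_{H/\rho}-I$ is nonexpansive, $\nabla\varphi$ is $2\rho$-Lipschitz.

Fix an epoch $t$ and define
\[
\Phi_i:=\min_{u\in X}\big\{F(u)+\rho\,\E_t\norm{w_i^{(t)}-u}^2\big\}=\varphi(m_i)+\rho V_i.
\]
Then $\Phi_0=\varphi(\tilde w_{t-1})$ and $\Phi_n\geq\E_t[\varphi(\tilde w_t)]$.
The minimum is attained at the predictable point $u=P(m_i)$.
The function $F+\rho\norm{m_i-\cdot}^2$ is $\rho$-strongly convex on $X$, so $F(m_i)-F(u)\geq\frac{3\rho}2\norm{m_i-u}^2$.
The bracket in \eqref{eq:key} is therefore at least $\rho\norm{m_i-u}^2=\norm{\nabla\varphi(m_i)}^2/(4\rho)$. It follows that
\[
\Phi_{i+1}\leq\Phi_i-\frac{\eta}{2n}\norm{\nabla\varphi(m_i)}^2+\rho(E_{i+1}-E_i).
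\]
Moreover, $\E_t\norm{\nabla\varphi(w_i^{(t)})}^2\leq2\norm{\nabla\varphi(m_i)}^2+8\rho^2B_t$. Summing over $i$ gives
\[
\frac1n\sum_{i=0}^{n-1}\E_t\norm{\nabla\varphi(w_i^{(t)})}^2\leq\frac4\eta\big(\varphi(\tilde w_{t-1})-\E_t[\varphi(\tilde w_t)]\big)+\frac{\rho B_t}{\eta}(4+8\rho\eta).
\]
The last term is at most $113\rho G^2\eta/n$.
Average over $t$ and use $\varphi(\tilde w_0)\leq F(\tilde w_0)$ and $\varphi\geq F_*$.
This proves the first bound, and the second follows by substitution.
\end{proof}

%==========================================================
\section{Proofs of the Lower Bounds}\label{app:lower}

\subsection{Common ingredients}
Each instance has a coordinate $z\geq0$ and starts at $z=1$, with all other coordinates zero.
The set $X$ is a product of copies of $\R_+$ and $\R$.
The components are nonnegative on $X$ and vanish at the origin, so $w_*=0$, $F_*=0$ and $D=1$.
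If they are $G_0$-Lipschitz, replacing $f(w;j)$ by $\frac{GD}{G_0}f(w/D;j)$ and rescaling the initial point and learning rates gives general $G$ and $D$.
This multiplies the error by $GD/G_0$.
We put $K:=nT$ and $\nu:=\lfloor n/2\rfloor\geq2n/5$, and use three observations.

\emph{Projection.} If $L$ is a linear functional with nonnegative coefficients, then
\begin{equation}\label{eq:proj}
L(\Pi_X(w-\gamma g))\geq L(w)-\gamma L(g).
\end{equation}

\emph{Pushes.} The convex $1$-Lipschitz function $h(x):=\max\{0,\max_a(-x_a)\}$ vanishes on the nonnegative orthant.
At a point of the orthant, $0$ is a subgradient, and so is $-\eb_a$ whenever $x_a=0$; here $\eb_a$ is a coordinate vector.
We say that a step \emph{pushes} $x_a$ if it selects $-\eb_a$ for $h$.
Steps that do not push select $0$.

\emph{Memory.} We may let the selected subgradient depend on the list of indices processed so far.
To obtain a fixed selection $g(w;j)$, append variables $v\in\R_+^{[K]\times[n]}$ and add $h(v)$ to each component.
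If step $k$ processes the index $j$, push $v_{k,j}$.
Since step lengths are positive, the support of $v$ determines the list.
At points that no run reaches, select any subgradient.
This leaves $F$ unchanged on the feasible set and replaces the Lipschitz constant $G_0$ by $\sqrt{G_0^2+1}$.

\subsection{Proof of Theorem~\ref{thm:lower}: Arbitrary permutations}

\begin{proof}[\textbf{The proof of part (a)}]
With $b_t$ as in \eqref{eq:b}, set
\[
s_t:=\frac{b_t}{6\sqrt n},\qquad\tau:=\sqrt{\frac{b_1}{108n}}.
\]
Take nonnegative variables $x_{t,A,i}$, indexed by $t\in[T]$, subsets $A\subset[n]$ of size $\nu$, and $\nu<i\leq n$. Define
\[
\zeta_{t,A}:=\frac1{\sqrt n}\sum_{i>\nu}x_{t,A,i},\qquad f(w;j):=\tau z+h(x)+\sum_{t=1}^Ts_t\max\Big\{0,\max_{A\ni j}\zeta_{t,A}\Big\}.
\]
The terms other than $h$ act on disjoint coordinates, and $\norm{\nabla\zeta_{t,A}}\leq1$.
By \eqref{eq:b}, $\tau^2+\sum_ts_t^2\leq(b_T+b_T^2)/(36n)\leq1/100$.
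Thus the components are $2$-Lipschitz, even after adding the memory variables.

Let $A_t:=\{\pi^{(t)}(1),\dots,\pi^{(t)}(\nu)\}$.
At step $i$ of epoch $t$, with $j=\pi^{(t)}(i)$, select
\begin{equation}\label{eq:oracle}
g=\tau\eb_z+\sum_{r<t:\ j\in A_r}s_r\nabla\zeta_{r,A_r}-\mathbf 1_{\{i>\nu\}}\,\eb_{t,A_t,i}.
\end{equation}
This uses only indices already processed and the current one.
We check that it is a subgradient.
A coordinate $x_a$ stays zero until it is pushed, and it is pushed at most once, so the push is valid.
For $r<t$, the only possibly nonzero $\zeta_{r,A}$ is $\zeta_{r,A_r}\geq0$.
The $r$-th maximum is therefore attained at $A_r$ if $j\in A_r$, and at $0$ otherwise.
For $r>t$ all $\zeta_{r,A}$ vanish.
For $r=t$, either $i\leq\nu$ and all $\zeta_{t,A}$ vanish, or $i>\nu$ and $j\notin A_t$.
So the maxima with $r\geq t$ are attained at $0$, as required.

Fix a run.
At least a third of the indices lie in each $A_t$, so
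\[
F(w)\geq L(w):=\tau z+\frac13\sum_{t=1}^Ts_t\zeta_{t,A_t}\qquad(w\in X).
\]
By \eqref{eq:b},
\[
d_t:=\tau^2+\frac13\sum_{r<t}s_r^2=\frac{b_t}{108n}=\frac16\cdot\frac{s_t}{3\sqrt n}.
\]
Hence \eqref{eq:oracle} satisfies $-L(g)\geq d_t(6\cdot\mathbf 1_{\{i>\nu\}}-1)$. By \eqref{eq:proj},
\[
L(w_i^{(t)})-L(\tilde w_{t-1})\geq\frac{\eta_td_t}{n}\big[6(i-\nu)_+-i\big].
\]
The bracket is nonnegative at $i=n$. Its sum over $0\leq i<n$ is
\[
3(n-\nu)(n-\nu-1)-\frac{n(n-1)}2\geq n\Big(\frac n4-1\Big)\geq0.
\]
So $L(\tilde w_t)$ and $L(\bar w_t)$ are both at least $L(\tilde w_{t-1})$.
By induction and linearity, $F\geq L\geq L(\tilde w_0)=\tau$ on $\Hcal_T$.
After rescaling, the error is at least $GD\tau/2\geq\frac{GD}{21}\sqrt{q_T/n}$.
\end{proof}

\begin{proof}[\textbf{The proof of part (b)}]
We modify the construction so that $L$ cannot decrease in any single step.
Let $\nu_T:=\lceil n^{3/4}\rceil$, $\nu_t:=\lceil(3n^2\nu_{t+1})^{1/3}\rceil$ for $t<T$, and $\beta_t:=n/\nu_t$. Then
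\[
3\beta_t^3\leq\beta_{t+1}\leq24\beta_t^3,\qquad n^{1/4}/2\leq\beta_T\leq n^{1/4}.
\]
In particular $5\beta_{t+1}\leq(5\beta_t)^3$, so $5\beta_t\geq\kappa\geq5$ and $\nu_t\leq n$ for all $t$.
Put $\tau^2:=\beta_1/(4n)$.
Take nonnegative variables $x_{t,i}$ for $i\leq\nu_t$, and $x_{t,A,i}$ for $|A|=\nu_t$ and $\nu_t<i\leq n$.
With $\zeta_t:=\sum_{i\leq\nu_t}x_{t,i}$ and $\zeta_{t,A}:=\sum_{i>\nu_t}x_{t,A,i}$, define
\[
f(w;j):=\tau z+h(x)+\sum_{t=1}^T\frac1{2\nu_t}\Big[(\zeta_t)_++\beta_t\max\Big\{0,\max_{A\ni j}\zeta_{t,A}\Big\}\Big].
\]
The squared Lipschitz constant of $f(\cdot;j)-h$ is at most $\frac1{4n}[\beta_1+\sum_t(\beta_t+\beta_t^4)]\leq1$.
With the memory variables, the components are $\sqrt5$-Lipschitz.

Let $A_t$ consist of the first $\nu_t$ indices of epoch $t$.
At step $i$ of this epoch, push $x_{t,i}$ if $i\leq\nu_t$ and $x_{t,A_t,i}$ otherwise.
Select the piece $\zeta_r$ of $(\zeta_r)_+$ for $r\leq t$, and the piece $\zeta_{r,A_r}$ for those $r<t$ with $j\in A_r$.
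Select the zero piece in every other maximum.
These choices are valid as in part (a).
The functional $L:=\tau z+\sum_t\frac1{2\nu_t}(\zeta_t+\zeta_{t,A_t})$ satisfies $F\geq L$ on $X$.
At each step of epoch $t$,
\[
-L(g)\geq\frac1{2\nu_t}-\tau^2-\sum_{r\leq t}\frac1{4\nu_r}-\sum_{r<t}\frac{n\beta_r}{4\nu_r^2}=\frac1{4n}\Big[\beta_t-\beta_1-\sum_{r<t}(\beta_r+\beta_r^3)\Big]\geq0,
\]
because $\beta_{r+1}-\beta_r\geq\beta_r+\beta_r^3$.
By \eqref{eq:proj}, $L\geq\tau\geq\sqrt{\kappa/(20n)}$ at every iterate, and hence on their convex hull.
Rescaling completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fixed}: One permutation}
Number the steps $k=1,\dots,K$, let $\gamma_k$ be the length of step $k$, and put $S_t:=\sum_{r\leq t}\eta_r$.
To the iterate produced by step $k$ associate
\[
U:=K^{-1/2}\sum_{\nu<k'\leq k}\gamma_{k'},
\]
with $U=0$ at $\tilde w_0$.
To $\bar w_t$ associate the average of $U$ over the corresponding iterates.
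Since $\sum_{i<n}(i-\nu)_+\geq n^2/16$,
\begin{equation}\label{eq:U}
U\geq\frac{S_t}{16\sqrt K}\qquad\text{at }\tilde w_t\text{ and at }\bar w_t.
\end{equation}
The components below have Lipschitz constants bounded by an absolute constant.

\begin{proof}[\textbf{The proof of parts (a) and (b)}]
Let $A:=\{\pi(1),\dots,\pi(\nu)\}$ and $s:=1/(256\sqrt T)$.
For part (a), set $\mathcal A:=\{A\}$, $\theta:=1$ and $\tau:=0$.
For part (b), let $\mathcal A$ contain all subsets of size $\nu$, and set $\theta:=0$ and $\tau^2:=s/(96\sqrt K)$.
For $A'\in\mathcal A$ take variables $x_{A',k}\geq0$, $k\in[K]$, and $y_{A'}\in\R$.
Let $\chi_{A'}(j)$ be $1$ if $j\in A'$ and $-1$ otherwise. Define
\[
\zeta_{A'}:=\theta z+\frac1{\sqrt K}\sum_kx_{A',k},\qquad f(w;j):=\tau z+h(x)+\max\Big\{0,\max_{A'\in\mathcal A}\big(s\zeta_{A'}-\chi_{A'}(j)y_{A'}\big)\Big\}.
\]
Each step $k>\nu$ pushes $x_{A,k}$.
Call a step \emph{active} if $s\zeta_A-\chi_A(j)y_A>0$.
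An active step selects this piece of the last maximum, and every other step selects the zero piece.
The choices are valid because the pieces with $A'\neq A$ remain zero.
In part (b) the first $\nu$ steps are inactive, so $A$ is not needed before it is revealed.

Fix an iterate of epoch $t$, and let $Z:=\theta+U$ there.
Up to this iterate, $\zeta_A$ has never exceeded $Z$.
Let $W$ be the total length of the active steps so far, which equals the total variation of $y_A$.
Since $\theta\tau=0$ and $\norm{\nabla\zeta_A}^2\leq2$, inequality \eqref{eq:proj} gives $\zeta_A\geq Z-2sW$.

To bound $W$, split each epoch into its first $\nu$ steps and the rest.
In each part $y_A$ is monotone, so it travels at most $2sZ$ inside $[-sZ,sZ]$.
It moves only when $\chi_A(j)y_A<sZ$.
Thus, in each part of epoch $r$, its outward travel beyond this interval is at most $\eta_r/n$.
Since $y_A$ starts at zero, its total inward travel outside the interval is at most its total outward travel there.
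Consequently $W\leq4sZT+4S_t/n$, and
\[
\zeta_A\geq(1-8s^2T)Z-\frac{8sS_t}{n}\geq\frac{\theta+U}2-\frac{S_t}{64\sqrt K}.
\]
By \eqref{eq:U}, both $\tilde w_t$ and $\bar w_t$ satisfy $\zeta_A\geq\frac\theta2+\frac{S_t}{64\sqrt K}$.

Both $A$ and its complement contain at least $n/3$ indices. Hence, on $X$,
\[
F\geq\tau z+\tfrac13(s\zeta_A-y_A)_++\tfrac13(s\zeta_A+y_A)_+\geq L:=\tau z+\tfrac23s\zeta_A.
\]
In part (a), we get $L\geq s/3$ on $\Hcal_T$.
In part (b), $z\geq1-\tau S_t$ throughout epoch $t$.
So $L\geq\tau-\tau^2S_t+sS_t/(96\sqrt K)=\tau$ at $\tilde w_t$ and $\bar w_t$, and hence on $\Hcal_T$.
Since $\tau$ is a constant multiple of $n^{-1/4}T^{-1/2}$, both claims follow.
\end{proof}

\begin{proof}[\textbf{The proof of part (c)}]
Let $\omega:=\min\{1/n,1/\sqrt K\}$ and define the angles
\[
\vartheta_i:=\omega\,(\min\{i-1,\nu+1-i\})_+\in[0,\tfrac14]\qquad(i\in[n]).
\]
Cyclically consecutive angles differ by at most $\omega$, and $\vartheta_i=0$ for $i>\nu$.
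For each ordered list $\sigma$ of $\nu$ distinct indices, take an unconstrained matrix variable $W_\sigma\in\R^{2\times K}$, with the Frobenius norm.
Let $u_{\sigma,j}:=(\cos\vartheta_i,\sin\vartheta_i)^\top$ if $j=\sigma(i)$, and $u_{\sigma,j}:=(1,0)^\top$ if $j$ is not in $\sigma$.
Define closed convex cones and components by
\[
C_j:=\prod_\sigma\{u_{\sigma,j}x^\top:x\in\R^K_+\},\qquad f(w;j):=\tau z+3\operatorname{dist}(W,C_j),\qquad\tau^2:=\frac{n\omega}{640\sqrt K}.
\]
At a point of $C_j$, every normal vector of length at most $3$ is a subgradient of $3\operatorname{dist}(\cdot,C_j)$.

Let $\gamma$ be the constant step length and let $\sigma:=(\pi(1),\dots,\pi(\nu))$.
Write $u_k$ for the vector $u_{\sigma,j}$ of the index $j$ processed at step $k$, extended periodically in $k$.
We keep all other blocks at zero and maintain $W_\sigma=u_kx_k^\top$ before step $k$, where
\[
x_k:=0\quad(k\leq\nu+1),\qquad x_{k+1}:=\frac{x_k+\gamma\eb_k}{\ip{u_k,u_{k+1}}}\quad(k>\nu).
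\]
For $k\leq\nu$ we select the zero normal vector. For $k>\nu$ the required update is produced by
\[
g_\sigma:=-u_k\eb_k^\top-\Big(\frac{u_{k+1}}{\ip{u_k,u_{k+1}}}-u_k\Big)\Big(\frac{x_k}{\gamma}+\eb_k\Big)^\top,
\]
which does not depend on $\gamma$.
The vector in the first parentheses is orthogonal to $u_k$ and has length at most $\tan\omega$.
The $k$-th entry of $x_k$ is zero, so $\ip{g_\sigma,u_k(x-x_k)^\top}=-\ip{\eb_k,x}\leq0$ for all $x\geq0$.
Thus $g_\sigma$ is normal to $C_j$.
Since $\cos^2\omega\geq1-1/K$,
\[
\norm{g_\sigma}^2\leq1+\tan^2\omega\cdot K(\cos\omega)^{-2K}\leq1+\frac2K\cdot4K=9.
\]
The selection is therefore valid.

Let $p:=W_\sigma\mathbf 1/\sqrt K\in\R^2$, where $\mathbf 1$ is the all-ones vector.
At any point $W$, we have $\operatorname{dist}(W,C_{\pi(i)})\geq|p_1\sin\vartheta_i-p_2\cos\vartheta_i|$.
For $i\leq\nu$, the distances to $C_{\pi(i)}$ and $C_{\pi(\nu+i)}$ therefore sum to at least $|p_1|\sin\vartheta_i$.
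Also, $\sum_{i\leq\nu}\vartheta_i=\omega\lfloor\nu^2/4\rfloor\geq\omega n^2/32$ and $\sin\vartheta_i\geq0.9\,\vartheta_i$. It follows that
\[
F\geq L:=\tau z+\frac{n\omega}{20}\,p_1.
\]
At every iterate $p_1\geq U\cos\frac14\geq U/2$.
By \eqref{eq:U}, both $\tilde w_t$ and $\bar w_t$ satisfy
\[
L\geq\tau(1-\tau S_t)+\frac{n\omega S_t}{640\sqrt K}=\tau.
\]
Hence $F\geq\tau$ on $\Hcal_T$, and $\tau^2=\frac1{640}\min\{(nT)^{-1/2},T^{-1}\}$.
\end{proof}

\begin{rem}[The choice of subgradients is inessential]
Fix the step lengths $\gamma_1,\dots,\gamma_K$ in advance.
Each construction can then be perturbed to be differentiable at every queried point.
Append a variable $v\in[0,1]$ starting at zero, and add $\frac\delta2(v-j/n)^2$ to $f(\cdot;j)$, where $0<\delta\leq1/\max_k\gamma_k$.
After the indices $j_1,\dots,j_k$,
\[
v=\sum_{a=1}^k\frac{j_a}{n}\,\gamma_a\delta\prod_{r=a+1}^k(1-\gamma_r\delta).
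\]
The summands have distinct degrees in $\delta$, so distinct lists give distinct polynomials.
Their values are then distinct for all but finitely many $\delta$.
Now replace component $j$ by the maximum of $f(\cdot;j)-\delta$ and the finitely many linearizations of the perturbed component that occur in possible runs.
By strict convexity in $v$, each linearization is the unique active piece at its own query point.
The trajectories in the original variables are unchanged, the Lipschitz constant grows by at most $\delta$, and values on the feasible set change by at most $\delta$.
The lower bounds thus persist, up to $2\delta$, for the gap between the output and the origin, a comparison point at distance $D$ from the start.
Theorems~\ref{thm:last} and~\ref{thm:avg} also hold for this gap, since their proofs do not use the optimality of $w_*$.
\end{rem}

%==========================================================
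\end{document}
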